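\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OInt}{\mathbin{\overrightarrow{\cap}}}
\newcommand{\IntNum}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\Large\bfseries On Filamentations and Virtual Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A flat virtual knot is drawn as a closed plane curve with two kinds of
crossings, real and virtual \cite{VKT}. Its chord diagram records the real
crossings and forgets the virtual ones. Hrencecin and Kauffman \cite{HK},
building on Carter's study of immersed disks \cite{Carter}, proved that the
existence of a filamentation on the chord diagram is preserved by the
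Reidemeister moves. We give a short proof of their theorem by looking at the
forgotten crossings. Section~\ref{S:Def} contains the definitions we need.

In Section~\ref{S:Fil} we show that the intersection number of a pair of
chords is a count of virtual crossings. This is Lemma~\ref{L:weight}. A move
on real crossings leaves the virtual crossings alone, and every other move
leaves the chord diagram alone. The invariance, Theorem~\ref{T:main}, then
follows without recomputing any intersection number.

The proof in \cite{HK} rebuilds the filaments for each move and for each way
of pairing the chords involved. The simplest earlier proof that we know is due
to Kauffman and Richter \cite[Theorems A and B]{KR}. They show that a
filamentation exists exactly when Turaev's polynomial \cite{Turaev} vanishes,
and that this polynomial is invariant. Their argument needs an exchange
identity for intersection numbers, checked by listing the cyclic orders of
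four endpoints. It also needs a reduction of the third move to one oriented
form, and a recount of endpoint signs after each move. In our proof the
identity is a regrouping of four terms, and the reduction and the recount
disappear. We use instead the fact that two closed curves in the plane have
intersection number zero.

The idea of deciding the existence of a filamentation from one integer per
chord belongs to Kauffman and Richter, and the integer is Turaev's index. Im,
Lee and Lee \cite{ILL} defined an index by counting virtual crossings, and
proofs that the two counts agree appear in \cite{Cheng,Nikonov}. Our labels
are the Cheng colorings of \cite{Affine} with the roles of real and virtual
crossings exchanged. What we add is to make the virtual count directly for a
pair of dual filaments, so that a single observation gives both the
additivity and the invariance. We assume none of these results.

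Section~\ref{S:Family} applies the lemma to the infinite family of examples in
\cite{HK}. In Section~\ref{S:Links} we show that the same proof covers
diagrams with several circles, where the theorem is due to Schellhorn
\cite{Schellhorn}.

\section{Definitions} \label{S:Def}

We follow the conventions of \cite{HK}. Until Section~\ref{S:Links}, all
diagrams have one component.

\subsection{Flat Diagrams and Oriented Chord Diagrams}

\begin{defn}
A \emph{flat virtual diagram} $K$ is a generic immersion of an oriented circle
in the plane, with each double point marked \emph{real} or \emph{virtual}. The
curve makes two \emph{passages} through each double point. A passage has sign
$+1$ if the other strand crosses it from right to left, and $-1$ otherwise.
\end{defn}

The two passages through a crossing have opposite signs.

\begin{defn}
An \emph{oriented chord diagram} $\D$ is a circle, oriented counterclockwise,
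with finitely many chords having distinct endpoints. Each chord $x$ has a
positive endpoint $X^+$ and a negative endpoint $X^-$. We call $K$ a
\emph{drawing} of $\D$ if $\D$ is obtained from the domain circle of $K$ by
joining the two passages of each real crossing.
\end{defn}

For endpoints $P$ and $Q$, we write $PQ$ for the open arc running
counterclockwise from $P$ to $Q$.

There are three flat Reidemeister moves on real crossings. We call them the
\emph{real moves}, and allow all orientations of the strands.
\begin{itemize}
\item[(R1)] A strand gains or loses a curl.
\item[(R2)] One strand is pushed across another, creating or removing two
crossings. Each strand is positive at one of these and negative at the other.
\item[(R3)] One of three straight strands is translated across the crossing of
the other two. Any two of the strands cross once before the move and once
after it, with the same signs.
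\end{itemize}
A real move takes place in a disk which contains only the strands named and
has no virtual crossing. The remaining moves of the flat theory involve
virtual crossings and do not change the chord diagram.

Reading the endpoints along its strands turns a real move into a substitution
on at most three arcs of the circle. These substitutions are the \emph{chord
moves}, and chord diagrams are \emph{equivalent} if a finite sequence of chord
moves connects them. Every chord move comes from a real move on a suitable
drawing. Indeed, draw the disk of the move first and place the other real
crossings outside it. Then join up the strands outside the disk in the
required order, and mark all new intersections virtual.

Chord diagrams with over and under information are the arrow diagrams of
\cite{HK}. Filamentations ignore this information, and a move on arrow
diagrams becomes a chord move when it is dropped. Our results therefore apply
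to arrow diagrams as well.

\subsection{Filaments}

\begin{defn}
A \emph{pairing} on $\D$ is a partition of its chords into sets of size one or
two. These are called \emph{pairs} and written $(x,x)$ or $(x,y)$. A pair
$(x,x)$ has one \emph{filament}, from $X^-$ to $X^+$. A pair $(x,y)$ with
$x\ne y$ has two \emph{dual} filaments, one from $X^-$ to $Y^+$ and one from
$Y^-$ to $X^+$. Filaments are oriented curves in general position inside the
circle.
\end{defn}

For distinct filaments $\alpha$ and $\gamma$, let $\alpha\OInt\gamma$ be the
number of times $\gamma$ crosses $\alpha$ from right to left, minus the number
of times it crosses from left to right. We have
$\alpha\OInt\gamma=-\gamma\OInt\alpha$. Since the curves lie in a disk, this
number depends only on their endpoints, and we may take them to be straight.

\begin{defn}
The \emph{intersection number} $\IntNum{(x,y)}$ of a pair is the sum of
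$\alpha\OInt\gamma$ over the filaments $\alpha$ of that pair and the filaments
$\gamma$ of all other pairs. A \emph{filamentation} is a pairing in which
every pair has intersection number zero.
\end{defn}

\section{Filamentations and Virtual Crossings} \label{S:Fil}

Let $K$ be a drawing of $\D$. We will use one standard fact about the plane.
\begin{itemize}
\item[($*$)] A closed oriented curve transverse to $K$ is crossed by $K$ as
often from right to left as from left to right.
\end{itemize}
(As a point travels around the curve, the winding number of $K$ about it
changes by $\pm1$ at each intersection, according to the direction of
crossing, and returns to its first value.)

\begin{defn}
Start anywhere on $K$ with any integer \emph{label} and walk along $K$. At each
passage through a \emph{virtual} crossing, add the sign of that passage to the
label. Each virtual crossing is passed twice with opposite signs, so we return
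with the starting label. Write $\ell(P)$ for the label at an endpoint $P$. The
\emph{weight} of a chord $x$ is
\[
w(x)=\ell(X^+)-\ell(X^-).
\]
\end{defn}

\begin{lemma} \label{L:weight}
In any pairing on $\D$, the intersection number of a pair is the total weight
of its chords:
\[
\IntNum{(x,x)}=w(x),\qquad \IntNum{(x,y)}=w(x)+w(y)\quad\text{if }x\ne y.
\]
\end{lemma}

\begin{proof}
For an arc of the circle, let $r$ and $v$ denote the sums of the signs of its
real and its virtual passages, respectively. Thus $v(PQ)=\ell(Q)-\ell(P)$.

Let $\alpha$ be a filament from $P$ to $Q$, so that $PQ$ lies on its right.
Another filament $\gamma$ has $\alpha\OInt\gamma=1$ if only its negative end
is on $PQ$. It has $\alpha\OInt\gamma=-1$ if only its positive end is on $PQ$,
and $\alpha\OInt\gamma=0$ otherwise. Hence
\[
\sum_{\gamma\ne\alpha}\alpha\OInt\gamma=-r(PQ).
\]
Let $C$ be the arc $X^-X^+$ if $x=y$, and the formal sum of the arcs $X^-Y^+$
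and $Y^-X^+$ otherwise. Add the formula above over the filaments of the pair.
The intersections of dual filaments with each other cancel, leaving
\begin{equation} \label{E:real}
\IntNum{(x,y)}=-r(C).
\end{equation}

Now follow $C$ in the plane. Each of its arcs arrives at a crossing on the
positive strand, and $C$ continues from that crossing on the negative strand.
So $C$ is a closed curve which turns left at each of these corners. Push it
slightly to its left. The pushed curve misses $K$ at the corners. Elsewhere it
runs beside $K$, and it meets $K$ once for each passage in $C$, real or
virtual, with the sign of that passage. By ($*$), $r(C)+v(C)=0$, and therefore
\[
\IntNum{(x,y)}=v(C).
\]
For $x=y$ this is $w(x)$. For $x\ne y$ it is
\[
\bigl(\ell(Y^+)-\ell(X^-)\bigr)+\bigl(\ell(X^+)-\ell(Y^-)\bigr)=w(x)+w(y).
\qedhere
\]
\end{proof}

For example, the diagram in \cite[Figure 2]{HK} has three real crossings
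$a,b,c$ and one virtual crossing. Writing $V^\pm$ for the virtual passages, it
reads
\[
\underbrace{A^+B^+C^-A^-}_{\text{label }0}\ V^+\
\underbrace{C^+B^-}_{\text{label }1}\ V^-.
\]
The weights of $a,b,c$ are $0,-1,1$, so $\{(a,a),(b,c)\}$ is its only
filamentation.

We can now prove the main theorem.

\begin{thm}[{Hrencecin and Kauffman \cite[Theorem 4.10]{HK}}] \label{T:main}
Let $\D$ and $\D'$ be equivalent chord diagrams. Along any sequence of moves
from $\D$ to $\D'$, a filamentation $\F$ on $\D$ induces a filamentation $\F'$
on $\D'$. In particular, the existence of a filamentation is an invariant.
\end{thm}

\begin{proof}
It is enough to treat one chord move. Realize it by a real move on a drawing.
The disk of the move has no virtual crossing, so each strand in it carries a
single label, and the same labels serve before and after the move. A crossing
has weight equal to the label of its positive strand minus the label of its
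negative strand. Thus every surviving chord keeps its weight, including the
three chords of (R3). The set $E$ of chords created or removed has total
weight zero: the chord of (R1) has weight $p-p$, and the chords of (R2) have
weights $p-q$ and $q-p$, where $p$ and $q$ are the labels of the strands.

By Lemma~\ref{L:weight}, a filamentation is just a partition of the chords
into sets of size at most two and total weight zero. If $E$ is empty, keep
$\F$. If $E$ is created, add it to $\F$ as a new pair. If $E$ is removed,
discard the pairs that meet $E$. At most two chords are left without a pair,
and their total weight is zero, because this is true of the discarded pairs
and of $E$. If there are any such chords, they form the one new pair of $\F'$.
\end{proof}

\begin{cor}
If the chord diagram of a flat virtual diagram $K$ has no filamentation, then
$K$ is not equivalent to a diagram without virtual crossings. Hence no virtual
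knot with shadow $K$ is classical.
\end{cor}

\begin{proof}
In a diagram without virtual crossings all weights are zero, so every pairing
is a filamentation. Apply Theorem~\ref{T:main}.
\end{proof}

The same argument recovers Turaev's invariants and the criterion of Kauffman
and Richter. By Lemma~\ref{L:weight}, $w(x)=\IntNum{(x,x)}$ does not depend on
the drawing. For $k\ge1$, let $u_k(\D)$ be the number of chords of weight $k$
minus the number of chords of weight $-k$.

\begin{cor}[\cite{Turaev,KR}] \label{C:u}
Each $u_k$ is an invariant, and $\D$ admits a filamentation if and only if
$u_k(\D)=0$ for all $k\ge1$.
\end{cor}

\begin{proof}
A move only adds or removes one chord of weight zero or two chords of opposite
weights. In a filamentation, the chords of weight $k\ge 1$ are matched with
those of weight $-k$. Conversely, such matchings give a filamentation once
each chord of weight zero is paired with itself.
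\end{proof}

\section{An Infinite Family of Flat Knots} \label{S:Family}

For $n\ge1$, let $\D_n$ be the chord diagram whose endpoints occur in the
order
\[
X^+\,Y_1^+\cdots Y_n^+\,X^-\,Y_n^-\cdots Y_1^-.
\]
Hrencecin and Kauffman showed that $\D_n$ has no filamentation for $n\ge2$,
and conjectured that the corresponding flat knots are distinct. These diagrams
are the strings $\alpha_{1,n}$ which Turaev distinguished in
\cite[Section 3]{Turaev}. Both facts can be read from the weights.

\begin{thm}
The diagrams $\D_n$, $n\ge1$, are pairwise inequivalent, and $\D_n$ has no
filamentation when $n\ge2$.
\end{thm}

\begin{proof}
By Lemma~\ref{L:weight} and \eqref{E:real},
\[
w(x)=-r(X^-X^+)=n,\qquad w(y_i)=-r(Y_i^-Y_i^+)=-1.
\]
So every $u_k(\D_1)$ is zero, while for $n\ge2$ the largest $k$ with
$u_k(\D_n)\ne0$ is $n$. Now apply Corollary~\ref{C:u}.
\end{proof}

The virtual knots $K_n$ of \cite{HK} have these flat knots as their shadows,
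so they too are pairwise distinct for $n\ge1$.

\section{Filamentations on Links} \label{S:Links}

Suppose now that $\D$ has several numbered circles, and that a chord may join
two of them. A filament must stay inside one circle. Following
\cite{Schellhorn}, we therefore \emph{allow} a pair $(x,y)$ only if $X^-$ and
$Y^+$ share a circle and $Y^-$ and $X^+$ share a circle. A pairing must
consist of allowed pairs. The other definitions are unchanged.

Call $\D$ \emph{balanced} if the endpoint signs on each circle sum to zero. A
diagram with a pairing is balanced, since every filament has one end of each
sign. Take a drawing of a balanced diagram and apply ($*$) to one component,
pushed slightly to its left. This shows that the virtual signs on that
component also sum to zero. So we can label each component as before, starting
from any integer, and the proof of Lemma~\ref{L:weight} applies word for word.

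\begin{defn}
In a labeled drawing, a chord $x$ has \emph{type} $\tau=(i,j,k)$ if $X^-$ is
on circle $i$, $X^+$ is on circle $j$, and $w(x)=k$. The \emph{opposite} type
is $\bar\tau=(j,i,-k)$.
\end{defn}

\begin{thm} \label{T:links}
Theorem~\ref{T:main} holds for any number of circles. Moreover, $\D$ admits a
filamentation if and only if it is balanced and, in some (equivalently, every)
labeled drawing, each type occurs as often as its opposite.
\end{thm}

\begin{proof}
By Lemma~\ref{L:weight}, a pair $(x,y)$ is allowed and has intersection number
zero exactly when $x$ and $y$ have opposite types. This includes the case
$x=y$, where the type must be $(i,i,0)$. The criterion follows as in
Corollary~\ref{C:u}.

Under a real move the labels carry over as in Theorem~\ref{T:main}, and the
surviving chords keep their types. A nonempty set $E$ of created or removed
chords consists of one chord of type $\tau=(i,i,0)$, or of two chords of
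opposite types $\tau$ and $\bar\tau$. So if $E$ is created, it can be added as
a pair. If $E$ is removed, every chord in the discarded pairs has type $\tau$
or $\bar\tau$, and at most two are left over. When $\tau=\bar\tau$, any such
chords form a pair with intersection number zero. Otherwise the two types
occur equally often in the discarded pairs and in $E$, so the chords left
over, if any, are two of opposite types.
\end{proof}

For links, the polynomial of \cite{KR} gives a necessary condition for a
filamentation, and is supplemented there by a search for one pair at a time.
Counting types decides the question in one step.

\section{Open Problems}

Filamentations see only the numbers $u_k$. For $p\ge2$, Turaev's strings
$\alpha_{p,p}$ have all $u_k$ equal to zero, and so admit filamentations,
although they are non-trivial \cite{Turaev}. His based matrix is a finer
invariant, built from the intersection numbers of the loops determined by the
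chords. Can counting at virtual crossings shorten the proof of its invariance
to the same extent? One may ask the same for Freund's extension of the based
matrix to links \cite{Freund}.

\end{document}
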